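\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oV}{\overline V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Generalized Grassmann invariant without pictures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55; 19C09, 20J06}
\keywords{Grassmann invariant, Steinberg group, algebraic K-theory, symmetric square, shuffle product}

\begin{document}

\begin{abstract}
We give a short proof of Igusa's theorem that the generalized Grassmann invariant $\chi:K_3(\ZZ[\pi])\to H_0(\pi;\ZZ_2[\pi])$ is well defined, natural, zero on stable homotopy, and surjective for $\pi=1$. The invariant is obtained from one crossed homomorphism by two connecting maps and a trace. An exotic element of $K_3(\ZZ)$ is written down as a 3-cycle in the Steinberg group. Its invariant is the number of minus signs in the matrix of a quarter turn.
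\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is a short proof of the main theorem of Igusa's paper \cite{I}. Write $\ZZ_n=\ZZ/n$, and let a group $\pi$ act on $\ZZ_2[\pi]$ by conjugation. In \cite[\S\S3--6]{I} it is shown that a certain sum over the vertices of a ``picture'' for the Steinberg group defines a homomorphism
\[
\chi:K_3(\ZZ[\pi])\to H_0(\pi;\ZZ_2[\pi])
\]
with the following properties.
\begin{enumerate}
\item[a)] It is natural for all homomorphisms of groups.
\item[b)] It kills the image of $\pi_3^s(B\pi_+)$. It also kills the image of $H_3W(\pm\pi)$, where $W(\pm\pi)$ is a central extension of a group of signed monomial matrices.
\item[c)] For $\pi=1$ it is nonzero on an explicit element. This element is therefore \emph{exotic}, meaning that it does not come from $\pi_3^s$, and $|K_3(\ZZ)|\ge48$.
\end{enumerate}

We define $\chi$ in \S1 by a cohomology class of $GL(\ZZ[\pi])$ and prove (a), (b), (c) in \S\S2, 3, 4. These sections use no resolution of the Steinberg group other than the bar resolution. In \S5 we check that $\chi$ is given by Igusa's formula, which proves at the same time that his formula is well defined.

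In \cite{I}, well-definedness and naturality each require a specially constructed cochain, tested against every Steinberg relation. (One of the cancellations involved in defining $\chi$ is reinterpreted in \cite{IM}.) Here both properties are formal. The proof of (c) in \cite{I} uses a chain map written out on five families of relations, and a picture with twelve vertices. We replace these by one observation: inserting the central element $-1\in GL_4(\ZZ)$ into our 3-cocycle gives the coboundary of a function which, on signed permutation matrices, counts the minus signs. Exotic elements can also be found by computing $K_3(\ZZ)$ \cite{LS}, or by the algebraic K-theory of spaces and the trace to topological Hochschild homology \cite{BW}, \cite{R}. Our proof uses none of these. The two results of \cite{I} that are given only partial proofs there, its Theorems 2.4 and 7.1, are neither used nor treated here.

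Besides elementary group homology we quote four classical facts, all of which are also inputs to \cite{I}.
\begin{enumerate}
\item $K_3(R)\cong H_3St(R)$, and the Hurewicz map $K_3(R)\to H_3GL(R)$ is then induced by $St(R)\to GL(R)$ \cite{G}.
\item The kernel of $St(R)\to GL(R)$ is central \cite[Theorem 5.1]{M}.
\item Let $M(\pi)$ be the group of monomial matrices with nonzero entries in $\pi$. Then $\pi_3^s(B\pi_+)\cong\pi_3BM(\pi)^+$ \cite{S}. The map to $K_3(\ZZ[\pi])$ is induced by $M(\pi)\subset GL(\ZZ[\pi])$.
\item The map $\ZZ_{24}\cong\pi_3^s\to K_3(\ZZ)$ is injective \cite{Q}. This is needed only for the number 48.
\end{enumerate}

\section{The invariant $\chi$}

Let $V$ be the free left $\ZZ[\pi]$-module on $b_1,b_2,\dots$ and put $\oV=V/2V$. The group $GL=GL(\ZZ[\pi])$ acts on the right by $b_pg=\sum_q g_{pq}b_q$. Tensor and symmetric squares are taken \emph{over $\ZZ$}, with $\pi$ and $GL$ acting diagonally. The equivariant maps
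\[
\Phi(\xi)=\xi^2,\qquad N(\xi\eta)=\xi\otimes\eta+\eta\otimes\xi,\qquad m(\xi\otimes\eta)=\xi\eta
\]
form a sequence
\[
0\to\oV\xrightarrow{\ \Phi\ }S^2\oV\xrightarrow{\ N\ }\oV\otimes\oV\xrightarrow{\ m\ }S^2\oV\to0,
\]
which is seen to be exact by choosing a $\ZZ_2$-basis of $\oV$. The maps $N$ and $m$ are also defined before reduction mod 2.

If $W$ is any of these modules, let $L(W)$ be the group of $\ZZ[\pi]$-linear maps $V\to W$ which kill almost all $b_p$. It is a left $GL$-module under
\[
(g\varphi)(\xi)=\varphi(\xi g)g^{-1}.
\]
Since $L(W)=\bigoplus_pW$ as a group, we get an exact sequence of $GL$-modules
\begin{equation}\label{seq}
0\to L(\oV)\xrightarrow{\ \Phi\ }L(S^2\oV)\xrightarrow{\ N\ }L(\oV\otimes\oV)\xrightarrow{\ m\ }L(S^2\oV)\to0.
\end{equation}
Here $L(\oV)$ is the group of finitely supported matrices over $\ZZ_2[\pi]$, and $GL$ acts on it by conjugation. Since $uv=vu$ in $H_0(\pi;\ZZ_2[\pi])$ for $u,v\in\pi$, the trace
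\[
\tr:L(\oV)\to H_0(\pi;\ZZ_2[\pi])
\]
is $GL$-invariant.

Let $\Delta:V\to V\otimes V$ be the $\ZZ[\pi]$-linear map with $\Delta(b_p)=b_p\otimes b_p$ for all $p$. Then $g\Delta-\Delta\in L(V\otimes V)$ for every $g\in GL$. Modulo 2, $m\Delta$ is the invariant map $\xi\mapsto\xi^2$, as both are additive and they agree on the $\ZZ$-basis $\{ub_p\}$. So $m(g\Delta-\Delta)$ is divisible by 2 in the torsion-free group $L(S^2V)$, and we can put
\[
d(g)=\tfrac12\,m(g\Delta-\Delta)\bmod2\ \in L(S^2\oV).
\]
This is a 1-cocycle because $g\mapsto g\Delta-\Delta$ is one. From $Nm\Delta=2\Delta$ we get
\begin{equation}\label{Nd}
Nd(g)=g\Delta-\Delta\bmod2.
\end{equation}

\begin{defn}\label{def:chi}
Let $\kappa\in H^3(GL;L(\oV))$ be the image of the class of $d$ under the two connecting maps of \eqref{seq}. We define $\chi$ as the composite
\[
K_3(\ZZ[\pi])\to H_3GL\xrightarrow{\ \tr\kappa\ }H_0(\pi;\ZZ_2[\pi]).
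\]
\end{defn}

Concretely, choose inhomogeneous cochains $\alpha_1,\alpha_2,\alpha_3$ on $GL$, one after another, so that
\begin{equation}\label{alpha}
m\alpha_1=d,\qquad N\alpha_2=\delta\alpha_1,\qquad\Phi\alpha_3=\delta\alpha_2.
\end{equation}
For any such choices, $\tr\kappa$ is the class of the 3-cocycle $c=\tr\alpha_3$.

\begin{rem}
The view of $\chi$ as coming from a degree three class of $GL$, a Postnikov invariant, is Igusa's; see \cite{I82} and \cite[\S3]{I}. The idea of describing such classes by quadratic algebra goes back to Baues and Dreckmann \cite{BD}; see also \cite{BJP}. Sequences built from $\Phi$ and $N$ are standard in Mac Lane cohomology \cite{FLS}. We use no results from these papers.
\end{rem}

\section{$\chi$ is natural}

\begin{thm}\label{natural}
$\chi$ commutes with the maps induced by any homomorphism $\theta:\pi\to\pi'$.
\end{thm}

\begin{proof}
Let primes denote the objects attached to $\pi'$. Extend $\theta$ to $V\to V'$ by $ub_p\mapsto\theta(u)b_p$, and then to the squares. For a $\ZZ[\pi]$-linear map $\varphi:V\to W$ there is a unique $\ZZ[\pi']$-linear map $\theta_*\varphi:V'\to W'$ with $(\theta_*\varphi)\theta=\theta\varphi$. By uniqueness, $\theta_*$ is equivariant, commutes with $\Phi,N,m$, and takes $\Delta$ to $\Delta'$. Hence $\theta_*d(g)=d'(\theta g)$, and naturality of connecting maps gives $\theta_*\kappa=\theta^*\kappa'$. On $L(\oV)$ the map $\theta_*$ applies $\theta$ to each matrix entry, so it commutes with the trace.
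\end{proof}

\section{$\chi$ vanishes on monomial matrices}

Let $M=M(\pm\pi)\subset GL$ be the group of monomial matrices with nonzero entries in $\pm\pi$. For $g\in M$ let $J(g)$ be the finite set of rows in which $g$ has a minus sign. For a finite set $J$ of indices, let $\Delta_J$ be the linear map which agrees with $\Delta$ on $b_p$ for $p\in J$ and kills the other $b_p$. We use the same symbol for its reduction mod 2.

\begin{lem}\label{choice}
The cochains \eqref{alpha} can be chosen so that, for all $g,h,k\in M$,
\[
\alpha_1(g)=\Delta_{J(g)},\qquad\alpha_2(g,h)=0,\qquad c(g,h,k)=0.
\]
\end{lem}

\begin{proof}
If $b_pg=\pm ub_q$ then $(g\Delta)(b_p)=\pm b_p\otimes b_p$, with the same sign. Thus $\Delta_{J(g)}=-\frac12(g\Delta-\Delta)$. It follows that $g\mapsto\Delta_{J(g)}$ is a cocycle on $M$ which lifts $d$. Extend it to a lift $\alpha_1$ of $d$ on $GL$. Since $\delta\alpha_1=0$ on $M^2$, we may take $\alpha_2=0$ there. Then $\alpha_3=0$ on $M^3$.
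\end{proof}

We fix such a choice from now on.

\begin{thm}\label{vanish}
The class $\tr\kappa$ restricts to zero on $M(\pm\pi)$. Hence $\chi$ kills the images of $\pi_3^s(B\pi_+)$ and of $H_3W(\pm\pi)$.
\end{thm}

\begin{proof}
The first statement follows from the lemma. By fact (3) and naturality of the Hurewicz map, $\pi_3^s(B\pi_+)\to H_3GL$ factors through $H_3M$. So does $H_3W(\pm\pi)\to H_3GL$, since the image of $W(\pm\pi)$ in $GL$ lies in $M$.
\end{proof}

In particular $\chi$ descends to Igusa's map $\chi_{Wh}$, whose source is $K_3(\ZZ[\pi])$ modulo the images of $K_3(\ZZ)$ and $\pi_3^s(B\pi_+)$, and whose target is $H_0(\pi;\ZZ_2[\pi])/\ZZ_2$.

\section{$\chi$ is nonzero on $K_3(\ZZ)$}

In this section $\pi=1$. Let $G=GL_4(\ZZ)\subset GL$ and $z=\diag(-1,-1,-1,-1)\in G$. For a cochain $\alpha$ on $G$ of degree 1, 2 or 3 with values in a $\ZZ_2$-vector space, define a cochain $\alpha^z$ of one degree less by inserting $z$ in all positions:
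\begin{gather*}
\alpha^z=\alpha(z),\qquad\alpha^z(g)=\alpha(z,g)+\alpha(g,z),\\
\alpha^z(g,h)=\alpha(z,g,h)+\alpha(g,z,h)+\alpha(g,h,z).
\end{gather*}
The element $z$ is central in $G$. It acts trivially on the modules in \eqref{seq}, because $z\equiv1\bmod2$. For $\alpha$ of degree 1 or 2 with values in these modules, it follows that
\begin{equation}\label{slant}
(\delta\alpha)^z=\delta(\alpha^z).
\end{equation}
Indeed, on the left the two terms not involving $z$ as an argument cancel, and so do the pairs of terms containing a product $zg=gz$ or $zh=hz$. What remains is the right side.

\begin{lem}\label{key}
There is a function $f:G\to\ZZ_2$ with $c^z=\delta f$, such that $f(g)=|J(g)|\bmod2$ for every signed permutation matrix $g\in G$.
\end{lem}

\begin{proof}
We have $\alpha_1(z)=\Delta_{\{1,2,3,4\}}$, and $G$ fixes $\Delta-\Delta_{\{1,2,3,4\}}$. So \eqref{alpha}, \eqref{slant} and \eqref{Nd} give, modulo 2,
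\[
N\alpha_2^z(g)=g\alpha_1(z)-\alpha_1(z)=g\Delta-\Delta=Nd(g)\qquad(g\in G).
\]
By exactness of \eqref{seq} there is a function $\beta:G\to L(\oV)$ with
\[
\Phi\beta=\alpha_2^z+d.
\]
Applying $\delta$ gives $\Phi\delta\beta=(\delta\alpha_2)^z=\Phi\alpha_3^z$. As $\Phi$ is injective, $f=\tr\beta$ satisfies $\delta f=c^z$.

If $g$ is a signed permutation matrix, Lemma \ref{choice} gives $\alpha_2^z(g)=0$ and $d(g)=m\Delta_{J(g)}$. So $\beta(g)$ is the projection onto the coordinates in $J(g)$, and its trace is $|J(g)|$.
\end{proof}

We now build a cycle in the integral bar complex of $St(\ZZ)$, where $\partial[g|h]=[g]+[h]-[gh]$. When $y$ commutes with $g$ and $h$ we have the Eilenberg--Mac Lane shuffle products \cite[V.5]{B}
\[
[g]\times y=[g|y]-[y|g],\qquad[g|h]\times y=[g|h|y]-[g|y|h]+[y|g|h].
\]
The cancellations which proved \eqref{slant} show that $\partial(C\times y)=(\partial C)\times y$ for any 2-chain $C$ whose entries commute with $y$.

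Write $e_{ij}$ for the Steinberg generators and put
\[
w=e_{12}e_{21}^{-1}e_{12},\qquad w'=e_{34}e_{43}^{-1}e_{34},\qquad\tilde z=w^2w'^2.
\]
The images of $w$ and $w'$ in $G$ are the quarter turn $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in coordinates $1,2$ and $3,4$ respectively. The image of $\tilde z$ is $z$.

Let $S$ and $S'$ be the subgroups generated by the $e_{ij}$ with indices in $\{1,2,3\}$ and $\{3,4,5\}$ respectively. By the Steinberg relations both are perfect, and $w$ commutes with $S'$. Also $\tilde z$ commutes with $S$. For by fact (2) the commutators $[\tilde z,s]$, $s\in S$, are central, so $s\mapsto[\tilde z,s]$ is a homomorphism from a perfect group to an abelian group.

Since $S$ and $S'$ are perfect, they have 2-chains $\Sigma$ and $\Sigma'$ with
\[
\partial\Sigma=[w],\qquad\partial\Sigma'=[w'].
\]
Any choice will do. For an explicit one, note that if $k=ghg^{-1}h^{-1}$ then $K(g,h)=[h|g]-[g|h]+[k|hg]$ has boundary $[k]$. So we can take
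\[
\Sigma=2K(e_{13},e_{32})+K(e_{31},e_{23})-[e_{12}|e_{21}^{-1}]-[e_{12}e_{21}^{-1}|e_{12}]
\]
and obtain $\Sigma'$ by adding 2 to every index. Finally let
\[
\Theta=2\Sigma'-[w|w]-[w'|w']-[w^2|w'^2].
\]
The entries of $\Theta$ commute with $w$, and $\partial\Theta=[\tilde z]-2[w]$.

\begin{thm}\label{exotic}
The chain $\zeta=\Sigma\times\tilde z+\Theta\times w$ is a 3-cycle of $St(\ZZ)$, and $\chi(\zeta)=1$.
\end{thm}

\begin{proof}
We have $\partial\zeta=[w]\times\tilde z+[\tilde z]\times w-2[w]\times w=0$. Pull $c$ and $f$ back along the projection to $GL$. Modulo 2, the chain $\Theta\times w$ involves only elements lying over $M$, so $c(\Theta\times w)=0$ by Lemma \ref{choice}. Lemma \ref{key} now gives
\[
\chi(\zeta)=c(\Sigma\times\tilde z)=c^z(\Sigma)=f(\partial\Sigma)=f(w)=1,
\]
since the quarter turn has one minus sign.
\end{proof}

\begin{cor}
The map $\chi:K_3(\ZZ)\to\ZZ_2$ is onto, the class of $\zeta$ is exotic, and $|K_3(\ZZ)|\ge48$.
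\end{cor}

\begin{proof}
By Theorem \ref{exotic} the kernel of $\chi$ has index 2 and does not contain $\zeta$. By Theorem \ref{vanish} it contains the image of $\pi_3^s$, which has order 24 by fact (4).
\end{proof}

If one grants the theorem of Lee and Szczarba that $K_3(\ZZ)\cong\ZZ_{48}$ \cite{LS}, then $\zeta$ is an odd multiple of a generator. So $3\zeta$ is an explicit element of order 16.

\section{$\chi$ agrees with the formula on pictures}

We recall the definition in \cite[\S\S2--3]{I}. The group $St=St(\ZZ[\pi])$ has generators $e_{ij}^u$, where $i\ne j$ and $u\in\pi$. Its relators are, up to inversion, the nontrivial words $y=AB^{-1}$ in the following list.
\[
\begin{array}{llll}
\text{a)}&A=e_{ij}^ue_{k\ell}^v,&B=e_{k\ell}^ve_{ij}^u&(i\ne k,\ i\ne\ell,\ j\ne k),\\[3pt]
\text{b)}&A=e_{ij}^ue_{jk}^v,&B=e_{jk}^ve_{ik}^{uv}e_{ij}^u&(i\ne k),\\[3pt]
\text{c)}&A=e_{ij}^ue_{ik}^v,&B=e_{ik}^ve_{ij}^u&(j=k\text{ allowed}).
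\end{array}
\]
This presentation gives the start of a free resolution $C_*$ of $\ZZ$ over $\ZZ[St]$. The modules $C_1$ and $C_2$ are free on symbols $[x]$ and $[y]$ for the generators and relators, $\partial_1[x]=x-1$, and $\partial_2[y]$ is the Fox derivative of $y$. Pictures represent elements of $\ker\partial_2$, and $H_3St$ is a subgroup of the coinvariants of $\ker\partial_2\cong C_3/\partial_4C_4$.

Let $\langle\ ,\ \rangle$ denote coefficientwise multiplication in $\ZZ_2[\pi]$, which is Igusa's intersection pairing. For $g\in St$ let $r$ be its image in $GL(\ZZ_2[\pi])$ and let $s=r^{-1}$. Igusa defines an additive map $\chi_c:C_2\to H_0(\pi;\ZZ_2[\pi])$ by
\[
\chi_c(g[y])=\sum_pr_{pi}\langle us_{jp},vs_{kp}\rangle
\]
in case (c), and by $\chi_c(g[y])=0$ in cases (a) and (b).

\begin{thm}
The restriction of $\chi_c$ to $\ker\partial_2$ is $St$-invariant. The homomorphism it induces on $H_3St=K_3(\ZZ[\pi])$ is the map $\chi$ of Definition \ref{def:chi}.
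\end{thm}

\begin{proof}
We compute the pullback of $\kappa$ to $St$ using $C_*$. As in \eqref{alpha}, we need equivariant maps $a_n$ on $C_n$ with
\[
ma_1[x]=d(x),\qquad Na_2=a_1\partial_2,\qquad\Phi a_3=a_2\partial_3.
\]
The cocycle $\tr a_3$ then induces $\chi$.

For $x=e_{ij}^u$ let $T_x\in L(\oV\otimes\oV)$ send $b_i$ to $b_i\otimes ub_j$ and the other $b_p$ to zero. Put $a_1[x](\xi)=T_x(\xi)x^{-1}$. This lifts $d(x)$, because $d(x)$ kills $b_p$ for $p\ne i$, and
\[
d(x)(b_i)\,x=\tfrac12\bigl(b_i^2+(ub_j)^2-(b_i+ub_j)^2\bigr)\equiv b_i\,(ub_j)\pmod2.
\]

Extend $x\mapsto a_1[x]$ to a crossed homomorphism $t$ on the free group. By the definition of the Fox derivative, $a_1\partial_2[y]=t(y)=t(A)-t(B)$. For any word $X$ put $T_X(\xi)=t(X)(\xi)X$. Then
\[
T_{XY}(\xi)=T_X(\xi)Y+T_Y(\xi X),\qquad
a_1\partial_2[y](\xi)=\bigl(T_A(\xi)-T_B(\xi)\bigr)A^{-1}.
\]
The first rule gives the following values. Basis vectors not listed go to zero.
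\begin{enumerate}
\item[a)] Both $T_A$ and $T_B$ send $b_i$ to $b_i\otimes ub_j$ and $b_k$ to $b_k\otimes vb_\ell$.
\item[b)] Both send $b_j$ to $b_j\otimes vb_k$ and $b_i$ to $b_i\otimes ub_j+b_i\otimes uvb_k+ub_j\otimes uvb_k$.
\item[c)] $T_A(b_i)=b_i\otimes ub_j+b_i\otimes vb_k+vb_k\otimes ub_j$, and $T_B(b_i)$ is the same with last term $ub_j\otimes vb_k$.
\end{enumerate}
So we take $a_2[y]=0$ in cases (a) and (b). In case (c) the element $A$ fixes $b_j$ and $b_k$, so we let $a_2[y]$ send $b_i$ to $(ub_j)(vb_k)$ and the other $b_p$ to zero. This determines $a_3$.

Define $\rho:S^2\oV\to\oV$ by $\rho(\xi\eta)=\sum_q\langle\xi_q,\eta_q\rangle b_q$, where $\xi_q,\eta_q\in\ZZ_2[\pi]$ are the coordinates of $\xi,\eta$. This map is $\ZZ[\pi]$-linear and $\rho\Phi$ is the identity. In case (c),
\[
\rho\bigl(a_2(g[y])(b_p)\bigr)=r_{pi}\,\rho\bigl((ub_js)(vb_ks)\bigr)=\sum_qr_{pi}\langle us_{jq},vs_{kq}\rangle b_q.
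\]
Taking the trace shows that $\chi_c=\tr\rho a_2$. Therefore
\[
\chi_c\partial_3=\tr\rho\Phi a_3=\tr a_3.
\]
Both assertions follow, since $\partial_3$ maps onto $\ker\partial_2$ and $\tr a_3$ is invariant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} H.-J. Baues and W. Dreckmann, \emph{The cohomology of homotopy categories and the general linear group}, K-Theory \textbf{3} (1989), 307--338.

\bibitem{BJP} H.-J. Baues, M. Jibladze and T. Pirashvili, \emph{Third Mac Lane cohomology}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008), 337--367.

\bibitem{BW} M. B\"okstedt and F. Waldhausen, \emph{The map $BSG\to A(*)\to QS^0$}, in: Algebraic topology and algebraic K-theory, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, 418--431.

\bibitem{B} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{FLS} V. Franjou, J. Lannes and L. Schwartz, \emph{Autour de la cohomologie de Mac Lane des corps finis}, Invent. Math. \textbf{115} (1994), 513--538.

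\bibitem{G} S. M. Gersten, \emph{$K_3$ of a ring is $H_3$ of the Steinberg group}, Proc. Amer. Math. Soc. \textbf{37} (1973), 366--368.

\bibitem{I82} K. Igusa, \emph{On the algebraic K-theory of $A_\infty$-ring spaces}, in: Algebraic K-theory, Part II, Lecture Notes in Math. 967, Springer, 1982, 146--194.

\bibitem{I} K. Igusa, \emph{Generalized Grassmann invariant -- redrawn}, arXiv:2502.19147.

\bibitem{IM} K. Igusa and R. Maresca, \emph{Pseudo-torsion classes}, arXiv:2603.27709.

\bibitem{LS} R. Lee and R. H. Szczarba, \emph{The group $K_3(\ZZ)$ is cyclic of order forty-eight}, Ann. of Math. \textbf{104} (1976), 31--60.

\bibitem{M} J. Milnor, \emph{Introduction to algebraic K-theory}, Ann. of Math. Stud. 72, Princeton Univ. Press, 1971.

\bibitem{Q} D. Quillen, \emph{Letter from Quillen to Milnor on $\mathrm{Im}(\pi_iO\to\pi_i^s\to K_i\ZZ)$}, in: Algebraic K-theory, Lecture Notes in Math. 551, Springer, 1976, 182--188.

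\bibitem{R} J. Rognes, \emph{Trace maps from algebraic K-theory to the integers (after Marcel B\"okstedt)}, J. Pure Appl. Algebra \textbf{125} (1998), 277--286.

\bibitem{S} G. Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\end{thebibliography}

\end{document}
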